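# Four reference layers determine the reflection matrix of absorptive magnetic media in neutron specular reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reference layer method is given for samples that are both absorptive and magnetic, with arbitrary non-collinear in-plane magnetization. Polarization analysis with four buried references yields the $2\times2$ reflection matrix at $q$ and at $-q$ from the data at $q$ alone. Uniqueness is proved for almost every sample under explicit conditions on the references, and three references are shown to be insufficient. For every sample, almost every choice of five two-layer references gives uniqueness at all but isolated momenta above the critical edge. The complex nuclear and magnetic profiles then follow from a uniquely solvable Marchenko equation.

## I. Introduction

Specular reflection of polarized neutrons probes the composition and magnetization of a film as functions of depth. A reflectometer does not register the overall phase of the reflected wave, and this phase is needed to invert the data.

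The phase can be recovered by adding known reference layers to the sample and measuring either reflectivities [1,2] or polarizations [3]. Kasper, Leeb and Lipperheide extended the polarization method to magnetic samples [4]. Later developments include gadolinium references [5] and references grown in situ [6].

These methods give the reflection matrix $R(q)$ at positive normal wave numbers $q$, whereas inversion also uses negative ones. Without absorption the gap is closed by

$$R(-q)=R(q)^\dagger .\tag{1}$$

With absorption Eq. (1) fails. Analytic continuation would supply $R(-q)$ in principle, but it is unstable. Leeb, Grötz, Kasper and Lipperheide [7] obtained $R(\pm q)$ algebraically by placing the sample on top of two different magnetic references. They arrive at a quadratic equation, whose root must in general be selected by continuity in $q$. Their sample has to be non-magnetic, because the derivation needs two uncoupled spin channels that see the same sample. To our knowledge no corresponding method exists for absorptive magnetic samples, such as Fe/Gd multilayers.

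A related problem occurs in microwave metrology. Silvonen, Dahlberg and Kiuru [8] showed that four standards calibrate a reciprocal four-port when the measurements include all phases. Del Hougne [9] estimated scattering matrices with tunable loads, treating intensity-only data by numerical optimization.

Here we keep the arrangement of Ref. [7] and remove the restriction to non-magnetic samples. Each measurement carries its own unknown phase. We prove that four references nevertheless suffice, and that this number is optimal. Section II contains the method and the proofs. Section III applies it to the two ferromagnetic references of Ref. [7], removes the root ambiguity in the non-magnetic case, and treats the inversion. Section IV gives the conclusions.

## II. The method

### A. Arrangement and data

The sample occupies $-L\le x\le0$, with $L$ unknown. The reference, including the substrate, occupies $x\ge0$, and the beam is incident from the left. As in Ref. [7], there is no field outside the layers. Since $\operatorname{div}\mathbf B=0$, the field lies in the plane of the film. We represent the two in-plane directions by the real Pauli matrices $\sigma_1,\sigma_3$. The neutron spinor then obeys

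$$\psi''+(q^2-V(x))\psi=0,\qquad V=V^T,\qquad (V-V^\dagger)/2i\le0 .\tag{2}$$

A *sample* is any integrable $V$ of this kind on $[-L,0]$. In particular, it may be $V=v+b_1\sigma_1+b_3\sigma_3$ with $\operatorname{Im}v\le0$ and arbitrary real $b_1(x),b_3(x)$. The references also obey Eq. (2).

For the bare sample, write $\psi=\varphi_+e^{iqx}+\varphi_-e^{-iqx}$ on the left and $\psi=\chi_+e^{iqx}+\chi_-e^{-iqx}$ on the right. The flux $\operatorname{Im}\psi^\dagger\psi'$ does not increase with $x$. Hence the scattering matrix exists for $q>0$ and has norm at most one. It is symmetric because $\psi_1^T\psi_2'-\psi_1'^T\psi_2$ is constant for any two solutions. Thus

$$\varphi_-=R_L\varphi_++T^T\chi_-,\qquad \chi_+=T\varphi_++R_R\chi_- ,$$

with symmetric $R_L$ and $R_R$. The matrix $T$ is invertible, since a solution that vanishes on the right vanishes everywhere. We set

$$Y=R_R(q),\qquad W=(T^T)^{-1}R_LT^{-1},$$

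and note that $\|Y\|<1$.

Reference $j$ imposes $\chi_-=\rho_j\chi_+$, where $\rho_j$ is known and symmetric with $\|\rho_j\|\le1$. The reflection matrix of the whole arrangement is

$$R_j=T^T(W+S_j)T,\qquad S_j=\rho_j(1-Y\rho_j)^{-1}.\tag{3}$$

The matrix $R_R(-q)$ maps $\chi_+$ to $\chi_-$ for solutions with $\varphi_-=0$. For these solutions $\chi_-=-WT\varphi_+$ and $\chi_+=(1-YW)T\varphi_+$, so

$$R_R(-q)=-W(1-YW)^{-1}.\tag{4}$$

If the inverse does not exist, $R_R$ has a pole at $-q$.

An incident spin density matrix $\varrho$ is reflected into $R_j\varrho R_j^\dagger$. Measuring the reflected intensity and polarization for four linearly independent $\varrho$ therefore gives $R_j$ up to a phase factor (cf. [10]). We call these measured matrices $\hat R_j$ the *data*.

The change $(R_L,T)\to(e^{2i\theta}R_L,e^{i\theta}T)$ is unobservable and leaves $Y$ and $W$ fixed. We identify scattering matrices related in this way. There remain 19 real unknowns, and each reference supplies five real numbers.

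### B. Reconstruction

We regard symmetric $2\times2$ matrices as points of $\mathbb C^3$, on which $\det$ is a non-degenerate quadratic form. If $\rho_1,\dots,\rho_4$ are affinely independent, there are a unique symmetric matrix $m$ and a unique number $h^2$ with

$$\det(\rho_j-m)=h^2,\qquad j=1,\dots,4.\tag{5}$$

Indeed, Eq. (5) is a regular linear system for the adjugate $\operatorname{adj}m$ and for $h^2-\det m$. Put $g_{jk}=\det(\rho_j-\rho_k)$. Two conditions will be used, and both concern the references only:

* **(A)** The $\rho_j$ are affinely independent, $h\ne0$, and $g_{jk}\ne0$ for $j\ne k$.
* **(B)** $\|m\|+|h|<1$.

We assume (A) throughout this subsection.

*The relative phases.* We have $S_j-S_k=(1-\rho_jY)^{-1}(\rho_j-\rho_k)(1-Y\rho_k)^{-1}$. Equation (3) therefore gives

$$\Delta_{jk}:=\det(R_j-R_k)=(\det T)^2\,\frac{g_{jk}}{d_jd_k},\qquad d_j=\det(1-Y\rho_j).\tag{6}$$

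Consequently

$$\frac{\Delta_{12}\Delta_{34}}{g_{12}g_{34}}=\frac{\Delta_{13}\Delta_{24}}{g_{13}g_{24}}=\frac{\Delta_{14}\Delta_{23}}{g_{14}g_{23}}\ne0 .\tag{7}$$

This is a determinant form of the invariance of Siegel's matrix cross-ratio [11]. Insert $R_j=\lambda_j\hat R_j$ with $\lambda_1=1$ and $|\lambda_j|=1$. Equation (7) then becomes two complex polynomial equations for three phases, in which no property of the sample appears.

We call a quadruple $(R_1,\dots,R_4)$ *rigid* if it has the following properties:

* it is affinely independent and all $\Delta_{jk}\ne0$;
* a quadruple $(\lambda_jR_j)$ with $|\lambda_j|=1$ has the same ratios $\Delta_{12}\Delta_{34}:\Delta_{13}\Delta_{24}:\Delta_{14}\Delta_{23}$ only if all $\lambda_j$ are equal.

Rigidity is preserved under $R_j\to T^TR_jT$. For a rigid quadruple, Eq. (7) determines the $R_j$ up to the unobservable common phase. The remaining steps are in closed form.

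*The matrix $R_R(q)$.* Equation (6) gives

$$\delta_j:=\frac{d_j}{d_1}=\frac{\Delta_{1l}\,g_{jl}}{\Delta_{jl}\,g_{1l}}\qquad(l\ne1,j).$$

By affine independence, there are a unique number $\alpha$ and a unique symmetric matrix $\Lambda$ with

$$\delta_j=\alpha-\operatorname{tr}[\Lambda(\rho_j-m)],\qquad j=1,\dots,4 .\tag{8}$$

Put $e=\det(1-Ym)$ and

$$\Xi=\operatorname{adj}(1-Ym)\,Y=Y-(\det Y)\operatorname{adj}m .$$

This matrix is symmetric, and $\det\Xi=e\det Y$. Expansion of $\det[(1-Ym)-Y(\rho-m)]$ gives

$$\det(1-Y\rho)=e-\operatorname{tr}[\Xi(\rho-m)]+\det Y\,\det(\rho-m).\tag{9}$$

Let $\eta=\det Y/d_1$. Comparison of Eqs. (5), (8) and (9) shows that $\Xi=d_1\Lambda$ and $e=d_1(\alpha-h^2\eta)$. The relation $\det\Xi=e\det Y$ becomes

$$h^2\eta^2-\alpha\eta+\det\Lambda=0 .\tag{10}$$

Equation (9) at $\rho=0$ determines $d_1$, and we obtain

$$R_R(q)=Y=\frac{\Lambda+\eta\operatorname{adj}m}{\alpha+\operatorname{tr}(\Lambda m)+\eta(\det m-h^2)} .\tag{11}$$

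The other root of Eq. (10) is $\eta'=e/(h^2d_1)$. Under (B) we have $|e|\ge(1-\|m\|)^2>0$, and so

$$\left|\frac{\eta}{\eta'}\right|=\frac{|h^2\det Y|}{|e|}\le\frac{|h|^2}{(1-\|m\|)^2}<1 .\tag{12}$$

The physical root is therefore the one of smaller modulus, whatever the sample.

Condition (B) can be replaced by a fifth reference with $\det(\rho_5-m)\ne h^2$. Suppose that the references $1,2,3,5$ also satisfy (A) and give a rigid quadruple. Then $\delta_5$ is known, and Eq. (9) is linear in $\eta$:

$$\delta_5=\alpha-\operatorname{tr}[\Lambda(\rho_5-m)]+\eta\,[\det(\rho_5-m)-h^2].\tag{13}$$

*The matrix $R_R(-q)$.* Once $Y$ is known, so are the $S_j$. Let $\beta_j$ be the unique numbers with $\sum_{j=1}^4\beta_j=1$ and $\sum_{j=1}^4\beta_jR_j=0$. Equation (3) gives

$$W=-\sum_{j=1}^4\beta_jS_j,\tag{14}$$

and $R_R(-q)$ follows from Eq. (4).

Finally, the relations $R_j-R_1=T^T(S_j-S_1)T$ fix the map $S\mapsto T^TST$ on all symmetric matrices. This fixes $T$ up to sign, because a matrix that preserves every symmetric form is $\pm1$. The whole scattering matrix is thus recovered.

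### C. Uniqueness of the phases

It remains to prove that rigidity is the rule. Counting equations does not settle this, because Eq. (7) could have further isolated solutions. We use standard facts on semialgebraic sets [12]. Projections of such sets are semialgebraic and do not increase dimension. A semialgebraic set of measure zero lies in the zero set of a non-zero real polynomial.

**Lemma.** *Let $S_1,\dots,S_4$ be affinely independent, with $\det(S_j-S_k)\ne0$ for $j\ne k$. The matrices $W\in\mathbb C^3=\mathbb R^6$ for which $(W+S_j)$ is not rigid form a set of real dimension at most five.*

*Proof.* Fix phases $\lambda=(1,\lambda_2,\lambda_3,\lambda_4)$, not all equal. Consider the polynomials in $W$

$$D_{jk}=\det[\lambda_j(W+S_j)-\lambda_k(W+S_k)].$$

If $\lambda_j=\lambda_k$, then $D_{jk}$ is a non-zero constant. Otherwise $D_{jk}=(\lambda_j-\lambda_k)^2\det(W-C_{jk})$, where

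$$C_{jk}=C_{kj}=-S_j+\tau_{jk}(S_k-S_j),\qquad\tau_{jk}=\frac{\lambda_k}{\lambda_j-\lambda_k},\qquad\operatorname{Re}\tau_{jk}=-\tfrac12 .\tag{15}$$

In that case $D_{jk}$ is irreducible, and its zero set is a cone with apex $C_{jk}$. For fixed $j$, the vectors $C_{jk}+S_j$ are linearly independent. Hence the apexes $C_{jk}$ with a common index $j$ are distinct, and three of them are never collinear.

Let $P_1,P_2,P_3$ be the products $D_{12}D_{34}$, $D_{13}D_{24}$, $D_{14}D_{23}$, each divided by its constant value for $\lambda=(1,1,1,1)$. A non-rigid $W$ belongs, for some $\lambda$, to

$$\mathcal V_\lambda=\{W:\ P_1=P_2=P_3\}.$$

(i) *$\mathcal V_\lambda$ is never all of $\mathbb C^3$.* Choose $j,k$ with $\lambda_j\ne\lambda_k$, and let $l,n$ be the other two indices. If the $P_i$ were identical, $D_{jk}$ would divide $D_{jl}D_{kn}$. Then $C_{jk}$ would equal $C_{jl}$ or $C_{kn}$, which is impossible. So $\mathcal V_\lambda$ has complex dimension at most two.

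(ii) *Special phases.* Call $\lambda$ *regular* if it takes at least three values and if $\det(C_{jk}-C_{jl})\ne0$ whenever $\lambda_j,\lambda_k,\lambda_l$ are pairwise distinct. We show that the other $\lambda$ form a set of real dimension at most one.

This is clear for those taking only two values. By Eq. (15), the condition $\det(C_{jk}-C_{jl})=0$ is a quadratic equation for $\zeta=\tau_{jk}/\tau_{jl}$, with leading coefficient $\det(S_k-S_j)\ne0$. Both $\tau$'s have real part $-\frac12$. A real $\zeta$ would thus equal $1$, giving $\lambda_k=\lambda_l$, which is excluded. For a non-real $\zeta$, the equations $\operatorname{Re}\tau_{jl}=\operatorname{Re}(\zeta\tau_{jl})=-\frac12$ determine $\tau_{jl}$ and hence $\tau_{jk}$. So $\lambda_k/\lambda_j$ and $\lambda_l/\lambda_j$ take finitely many values, and only one phase remains free.

(iii) *For regular $\lambda$, $\mathcal V_\lambda$ has complex dimension at most one.* Suppose it contains a surface $p=0$ with $p$ irreducible. By (i), $p$ divides a non-zero difference of two $P_i$, so $\deg p\le4$.

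We first show that this surface meets none of the cones. If it met one, the intersection would contain an irreducible curve. All three $P_i$ vanish on this curve, so one factor of each vanishes on it. The three index pairs of these factors form either a triangle $(jk,jl,kl)$ or a star $(jk,jl,jn)$. Within each pair the two phases differ.

* *Triangle.* The form $\det$ vanishes on $(\lambda_j-\lambda_k)(W-C_{jk})$, on $(\lambda_j-\lambda_l)(W-C_{jl})$, and on their difference. It therefore vanishes on their span, which contains $C_{jk}-C_{jl}$. This contradicts regularity.
* *Star.* Since $\lambda$ takes at least three values, we may label the indices so that $\lambda_k\ne\lambda_l$. The three apexes are not collinear, so subtracting the cone equations gives two independent linear equations. The curve is thus a straight line. A line on a non-degenerate quadratic cone in $\mathbb C^3$ passes through the apex. Hence $C_{jk}$ lies on the cone with apex $C_{jl}$, again contradicting regularity.

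So $p$ has no zero on any generating line of a cone. A polynomial without zeros on a complex line is constant there. Hence $p$ is constant on each cone.

Now take three pairwise distinct phases $\lambda_j,\lambda_k,\lambda_l$ and their three cones. Any two of these cones intersect. To see this, let $C,C'$ be their apexes and choose $N$ with $\det N=0$ that is not orthogonal to $C-C'$ for the form $\det$. Then $\det(C-C'+tN)$ is a non-constant linear function of $t$, so it has a zero.

Therefore $p$ takes the same value $c$ on all three cones, and $p-c$ is divisible by three distinct irreducible quadrics. Since $\deg p\le4$, it follows that $p=c$. This contradiction proves (iii).

(iv) The pairs $(\lambda,W)$ with $W\in\mathcal V_\lambda$ have real dimension at most $3+2$ over the regular $\lambda$, and at most $1+4$ over the others. Projection onto $W$ proves the lemma. ∎

We can now state the main result.

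**Theorem 1.** *Fix $q>0$ and four references satisfying (A).*

*(a) The quadruple $(R_j)$ is rigid for every sample whose matrices $(Y,T,W)$ lie outside a certain real algebraic hypersurface in $\mathbb C^{10}$.*

*(b) If $(R_j)$ is rigid, at most two scattering matrices reproduce the data. They are given by Eqs. (7), (10), (11) and (14).*

*(c) If in addition (B) holds, or a fifth reference as in Eq. (13) is used, then the data at $q$ determine the scattering matrix, $R_R(q)$ and $R_R(-q)$ uniquely among all samples.*

*Proof.* The $S_j$ are rational in $Y$ and affinely independent at $Y=0$. They are therefore affinely independent outside a proper algebraic set of $Y$. Also $\det(S_j-S_k)=g_{jk}/(d_jd_k)\ne0$. By Eq. (3), the lemma and Fubini's theorem, the non-rigid $(Y,T,W)$ form a semialgebraic set of measure zero. This proves (a).

Any other sample with the same data also satisfies Eq. (7). By rigidity it has the same $R_j$ up to a common phase. The derivation in section II B applies to it as well, which proves (b) and (c). ∎

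The reconstruction is also locally stable. The map from scattering matrices to the data is real analytic. If its maximal rank were below 19, the constant rank theorem would contradict (a) and (b). Outside a set of measure zero it therefore has rank 19, and its local inverse is Lipschitz.

Theorem 1 includes the total reflection regime. There the $\rho_j$ may be unitary, in which case Eq. (5) excludes (B) and the fifth reference takes its place.

### D. An arbitrary fixed sample

A particular sample might lie in the exceptional set at every $q$. We now show that this cannot happen for typical references.

Let each reference consist of two homogeneous layers of a fixed thickness $\ell$, with real symmetric potentials $V_1,V_2$. Let the substrate be non-magnetic with potential $q_c^2\ge0$. An interface with potential jump $\delta V$ reflects with amplitude $\delta V/4q^2+O(q^{-4})$. Crossing a layer contributes a factor $e^{iq\ell}(1+O(q^{-1}))$. Hence

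$$4q^2\rho=V_1+(V_2-V_1)e^{2iq\ell}+(q_c^2-V_2)e^{4iq\ell}+O(q^{-1}),\tag{16}$$

uniformly for bounded complex $V_1,V_2$. At $q_n=(n+\frac14)\pi/\ell$ the right-hand side tends to

$$(1-i)(V_1+iV_2)-q_c^2 .\tag{17}$$

This is a bijection from pairs of real symmetric matrices onto $\mathbb C^3$. By Cauchy's estimates the derivatives converge too. So for large $n$, the values $\rho(q_n)$ of such references fill an open subset of $\mathbb C^3$.

**Theorem 2.** *For every sample and almost every choice of the layer potentials, the following holds at all $q>q_c$ except isolated values.*

*(a) With four references, the data at $q$ leave at most two scattering matrices. Condition (B) holds on some interval of $q$, and this identifies the physical analytic branch.*

*(b) With five references, the data at $q$ determine $R_R(q)$ and $R_R(-q)$ uniquely.*

*Proof.* Apply the lemma with $W=R_1$ and $S_j=R_j-R_1$. It shows that the non-rigid quadruples lie in the zero set of a non-zero real polynomial on $\mathbb C^{12}$. Failure of (A), or of the condition on $\rho_5$, likewise forces a non-zero polynomial in the $\rho_j$ to vanish.

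Multiply these polynomials, including those for the quadruple $1,2,3,5$ in case (b). The result is a real analytic function $\mathcal A(q,\vartheta)$ of $q>q_c$ and of the layer potentials $\vartheta$. It vanishes wherever one of these hypotheses fails.

For the fixed sample, the map $\rho_j\mapsto R_j$ is locally invertible by Eq. (3). Since the $\rho_j(q_n)$ fill an open set, $\mathcal A(q_n,\cdot)\not\equiv0$ for a fixed large $n$. For almost every $\vartheta$ we thus have $\mathcal A(q_n,\vartheta)\ne0$, and the zeros of $\mathcal A(\cdot,\vartheta)$ are isolated. Theorem 1 applies at every other $q$.

Finally, the four limits (17) are affinely independent for almost every $\vartheta$. Equation (5) then gives $m,h=O(q_n^{-2})$. So (B) holds near $q_n$ for all large $n$. ∎

The functions $R_R(\pm q)$ are meromorphic, so their values at the isolated exceptional points are obtained as limits.

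### E. Three references do not suffice

Let $\Phi$ be the transfer matrix that carries $(\psi,\psi')$ from the front face of the sample to the back face. It belongs to $Sp(4,\mathbb C)$, a group of complex dimension ten. We first check that physical samples fill an open part of this group.

A homogeneous layer of thickness $t$ has

$$\Phi=\exp\left[t\begin{pmatrix}0&1\\V-q^2&0\end{pmatrix}\right].$$

Let $\Sigma$ be the set of finite products of such matrices, with $V$ equal to a real symmetric matrix minus $i\gamma$, $\gamma\ge0$. These products describe layered samples with spin-independent absorption.

The real Lie algebra $\mathfrak g$ generated by the exponents contains

$$\begin{pmatrix}0&1\\0&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&0\\U&0\end{pmatrix},$$

for every real symmetric $U$ and for $U=i$. For real $U$, successive commutators give $\operatorname{diag}(U,-U)$, all symmetric upper-right blocks, and the antisymmetric diagonal blocks. Hence $\mathfrak g\supset sp(4,\mathbb R)$. The set $\{X\in sp(4,\mathbb R):iX\in\mathfrak g\}$ is a non-zero ideal of this simple algebra, so $\mathfrak g=sp(4,\mathbb C)$.

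Krener's theorem [13] states that, for a bracket-generating family of vector fields, the attainable set lies in the closure of its interior. Thus the interior of $\Sigma$ is dense in $\Sigma$. In particular, the hypersurface in Theorem 1 excludes only a nowhere dense set of these transfer matrices.

**Theorem 3.** *Fix $q>0$ and any three references. Then $\Sigma$ has an open dense subset with the following property. Each of its elements belongs to a continuum of samples that give the same three reflection matrices, phases at the front face included, but different $R_R(q)$.*

*Proof.* Reference $j$ confines $(\psi,\psi')$ at $x=0$ to the Lagrangian plane

$$\mathcal L_j=\{((1+\rho_j)\chi,\ iq(1-\rho_j)\chi):\chi\in\mathbb C^2\}.$$

The reflection matrix at the front face depends only on $\Phi^{-1}\mathcal L_j$. The matrix $R_R(q)$ determines, and is determined by, the plane $\Phi\mathcal L_-$, where $\mathcal L_-=\{(\varphi,-iq\varphi):\varphi\in\mathbb C^2\}$.

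Lagrangian planes form a complex manifold of dimension three. The connected stabilizer $H$ of $\mathcal L_1,\mathcal L_2,\mathcal L_3$ therefore has dimension at least $10-9=1$. Only $\pm1$ fix all Lagrangian planes, so the planes fixed by $H$ form a proper algebraic subset.

Hence the interior points $\Phi$ of $\Sigma$ for which $H$ moves $\Phi\mathcal L_-$ are open and dense in $\Sigma$. For such $\Phi$, choose a one-parameter subgroup $\Gamma_s$ of $H$ that moves this plane. For small $s$, the matrices $\Gamma_s\Phi$ lie in $\Sigma$ and have the required property. ∎

## III. Example

*Two ferromagnetic references.* Take the two references of Ref. [7], one containing an Fe film (a) and the other a Co film (b). Let $\rho^a_\pm$ and $\rho^b_\pm$ be their reflection coefficients for parallel and antiparallel spin. Put

$$u_a=\tfrac12(\rho_+^a+\rho_-^a),\qquad w_a=\tfrac12(\rho_+^a-\rho_-^a),$$

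and similarly for (b). Magnetize (a) in both senses along one in-plane axis, and (b) in both senses along the other. Then

$$\rho_{1,2}=u_a\pm w_a\sigma_3,\qquad\rho_{3,4}=u_b\pm w_b\sigma_1 .$$

Here $g_{12}=-4w_a^2$ and $g_{34}=-4w_b^2$. The other four $g_{jk}$ equal $g=(u_a-u_b)^2-w_a^2-w_b^2$. Equation (7) reads

$$\Delta_{13}\Delta_{24}=\Delta_{14}\Delta_{23},\qquad g^2\Delta_{12}\Delta_{34}=16\,w_a^2w_b^2\,\Delta_{13}\Delta_{24}.$$

With $D=2(u_a-u_b)$, the solution of Eq. (5) is

$$m=\frac{\rho_+^a\rho_-^a-\rho_+^b\rho_-^b}{D},\qquad h^2=\frac1{D^2}\prod_{s,t=\pm}(\rho_s^a-\rho_t^b).$$

Condition (A) holds if the four coefficients are distinct and $gD\ne0$. If their moduli are at most $\epsilon$, then $|m|+|h|\le6\epsilon^2/|D|$. So (B) holds whenever

$$|D|>6\epsilon^2 .$$

For films of equal thickness $\ell$ at equal depth, with nuclear potentials $v_a\ne v_b$, the expansion used in Eq. (16) gives

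$$|D|=|v_a-v_b|\,|\sin q\ell|/q^2+O(q^{-3}),\qquad\epsilon^2=O(q^{-4}).$$

Thus (B) holds at large $q$, except in shrinking neighborhoods of the zeros of $\sin q\ell$. Wherever (A) and (B) hold, these two films determine $R_R(\pm q)$ for almost every absorptive magnetic sample.

*Non-magnetic samples.* If the sample is known to be non-magnetic, one orientation of each film suffices, as in Ref. [7]. Let $R_\pm^{a},R_\pm^{b}$ be the total reflection coefficients, and put $\Pi_a=R_+^aR_-^a$ and $\Pi_b=R_+^bR_-^b$.

A competing sample with the same polarization data has the coefficients $R_\pm^a$ and $\lambda R_\pm^b$, up to a common factor. Both sets are Möbius images of the four distinct numbers $\rho_\pm^{a,b}$, so their cross-ratios agree. This gives $\Pi_a/\lambda+\lambda\Pi_b=\Pi_a+\Pi_b$, that is,

$$(\lambda-1)(\lambda\Pi_b-\Pi_a)=0 .$$

The two solutions correspond to the two roots of Ref. [7]. Equal reflectivities require $|\lambda|=1$. They therefore exclude the false root at every $q$ with $|\Pi_a|\ne|\Pi_b|$, and no continuity argument is needed there.

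*Inversion.* Reference [7] applies the Marchenko procedure to a complex potential and notes that a proof is lacking. Uniqueness for non-selfadjoint matrix potentials is known [14]. For completeness we verify that the procedure is valid here. The argument is the classical triangular factorization [15] and is not claimed as new.

Mirror the sample onto $[0,L]$, so that $r=R_R$ becomes its left reflection matrix. For $\operatorname{Im}q\ge0$, the Lippmann–Schwinger equation for the scattering solution $\Psi$, written for $e^{-iqx}\Psi$, has a kernel bounded by $\|V(y)\|/2|q|$. Hence, for large $|q|$ in this half-plane,

$$e^{-iqx}\Psi=1+O(|q|^{-1}),\qquad r=O(|q|^{-1}).$$

Since $r$ is meromorphic, it has finitely many poles in the closed upper half-plane. For large $\kappa$ define

$$F(t)=\frac1{2\pi}\int_{\mathbb R+i\kappa}r(q)e^{-iqt}\,dq .$$

By the Paley–Wiener theorem, $F$ is locally square integrable and vanishes for $t<0$.

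If there are no such poles, one may take $\kappa=0$. Otherwise, choose a non-zero polynomial $p$ such that $p(q)r(q)/(q+i)^{\deg p}$ is square integrable on the real axis and its Fourier transform vanishes for $t<0$. Such a $p$ exists, since it need only cancel the poles. Cauchy's formula then gives $r$ on $\mathbb R+i\kappa$ from its values on the real axis.

The solution equal to $e^{-iqx}$ for $x\le0$ has the representation

$$f(q,x)=e^{-iqx}+\int_{-x}^xK(x,s)e^{-iqs}ds,\qquad V(x)=2\frac d{dx}K(x,x),\tag{18}$$

for $x>0$, with bounded $K$. Its construction by successive approximations [16] does not use Hermiticity. Set $K(x,s)=0$ outside $|s|\le x$.

We have $\Psi=f(-q,x)+f(q,x)r(q)$. The Fourier transform of $\Psi-e^{iqx}$ along $\mathbb R+i\kappa$ vanishes for $y<x$. This gives

$$K(x,y)+F(x+y)+\int_{-\infty}^xK(x,s)F(s+y)\,ds=0,\qquad y<x .\tag{19}$$

Let $\mathcal K$ and $\mathcal F$ be the operators with kernels $K(x,y)$ and $F(x+y)$ on $L^2(-X,X)$. Equation (19) says that $(1+\mathcal K)(1+\mathcal F)=1+\mathcal U$, where the kernel of $\mathcal U$ vanishes for $y<x$. Both $\mathcal K$ and $\mathcal U$ are Volterra operators with square integrable kernels. Hence $1+\mathcal F$ is invertible.

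Equation (19) therefore has exactly one solution at each $x=X$, and Eq. (18) returns the potential. Its trace gives the complex nuclear profile, and its traceless part gives the magnetic profile.

## IV. Conclusions

The buried reference method of Ref. [7] has been extended from non-magnetic samples to absorptive samples with arbitrary in-plane magnetization. Under conditions (A) and (B), four references determine the reflection matrix at $q$ and $-q$ for almost every sample, using only the data at $q$. A fifth reference can replace (B). Three references are insufficient even when all phases are known. For any given sample, typical references fail only at isolated momenta above the critical edge.

The method has limitations. It needs full polarization analysis, and the sample must be in the same magnetic state on every reference. The first step requires solving Eq. (7) for three phases, for which we give no closed formula. By Eq. (6), the usable signal decreases with the transmission of the sample. The results are analytical, and the effects of counting statistics, finite resolution and roughness have not been simulated.
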